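\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Sections of the difference body]
{Sections of the difference body:\\ a short proof and the exact order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K\subset\R^n$ be a convex body and let $F$ be a subspace of dimension $m$.
We give a short elementary proof of Rudelson's inequality
\[
\vol((K-K)\cap F)\le C^m\bigl(\min(n/m,\sqrt m)\bigr)^m
\sup_{x\in\R^n}\vol(K\cap(F+x)),
\]
with $C=7$. The same ideas allow one to replace $n/m$ by $\sqrt{n/m}$, with a
larger $C$. An example shows that the resulting estimate is optimal for all $m$
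and $n$, up to the value of $C$.
\end{abstract}

\maketitle

\section{Introduction}

The difference body of a convex body $K\subset\R^n$ is the set
$K-K=\{b-a \mid a,b\in K\}$. By a theorem of Rogers and Shephard \cite{RS},
later reproved by Chakerian \cite{C},
\[
\vol(K-K)\le\binom{2n}{n}\vol(K).
\]
The volume of a flat set will always be measured in the flat that carries it.

Rudelson \cite{R1} considered the corresponding problem for sections. For a
linear subspace $F\subset\R^n$ of dimension $m$, $1\le m\le n$, put
\[
R(K,F)=\left(\frac{\vol((K-K)\cap F)}
{\sup_{x\in\R^n}\vol(K\cap(F+x))}\right)^{1/m}.
\]
He proved the following theorem, with an unspecified absolute constant, and
applied it in \cite{R2} to Banach--Mazur distances between non-symmetric bodies.

\begin{theorem}\label{main}
For every convex body $K\subset\R^n$ and every $m$-dimensional subspace $F$,
\[
R(K,F)\le 7\min\Bigl(\frac nm,\sqrt m\Bigr).
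\]
\end{theorem}

The proof in \cite{R1} begins with a reduction based on the Brunn--Minkowski
inequality for intrinsic volumes, a lemma of Chakerian and Crofton's formula.
The bound $n/m$ then comes from the Rogers--Shephard inequality for sections and
projections, and the bound $\sqrt m$ from John's decomposition and Ball's
estimate for the volume of a zonotope. Simpler proofs of the bound $n/m$ were
found by Alonso-Guti\'errez, Gonz\'alez and Jim\'enez \cite{AGJ} and by Roysdon
\cite{Ro}. They do not give the bound $\sqrt m$, for which we know of no proof
other than the original one.

Our purpose is to prove all of Theorem~\ref{main} from the definition of
convexity, Fubini's theorem and Jensen's inequality. None of the results listed
above is used, nor any form of the Brunn--Minkowski inequality. The main point
is that $m$ chords of $K$ parallel to $F$ average to a parallelepiped in $K$,
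and that for chords chosen at random this parallelepiped is large enough.

A few more lines give a stronger estimate. Put
\[
\psi(m,n)=\min\Bigl(\sqrt{\frac nm},\sqrt m\Bigr).
\]

\begin{theorem}\label{sharp}
For every convex body $K\subset\R^n$ and every $m$-dimensional subspace $F$,
\[
R(K,F)\le 40\,\psi(m,n).
\]
\end{theorem}

In the examples of \cite{R1} the ratio $R(K,F)$ is at least a constant times
$\min\bigl(\sqrt{\log(n/m+1)},\sqrt m\bigr)$, which matches the upper bound for
$m$ up to order $\log n$. A different example matches Theorem~\ref{sharp} in
every dimension.

\begin{theorem}\label{lower}
For all $1\le m\le n$ there are a convex body $K\subset\R^n$ and an
$m$-dimensional subspace $F$ with $R(K,F)\ge\psi(m,n)$.
\end{theorem}

Theorems~\ref{sharp} and~\ref{lower} appear to be new. They play no part in the
proof of Theorem~\ref{main}.

\section{Upper estimate}

Throughout this section
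\[
D=(K-K)\cap F,\qquad S=\sup_{x\in\R^n}\vol(K\cap(F+x)).
\]
The set $D$ is a convex body in $F$. Theorem~\ref{main} consists of the two
inequalities
\begin{align}
\vol(D)&\le(7\sqrt m)^m\,S, \tag{i}\\
\vol(D)&\le(7n/m)^m\,S. \tag{ii}
\end{align}
We obtain (i) by inscribing a parallelepiped in $K$, and (ii) by a double
counting. The edges of the parallelepiped are supplied by the following lemma.

\begin{lemma}
Every convex body $A\subset\R^k$ contains points $v_1,\dots,v_k$ with
\[
|\det(v_1,\dots,v_k)|\ge(\sqrt k/7)^k\vol(A).
\]
\end{lemma}

\begin{proof}
Let $X$ be uniformly distributed in $A$. The matrix $(\E X_iX_j)$ is positive
definite, and an invertible linear map multiplies both sides of the inequality
by the same factor. So we may assume that $\E X_iX_j=\delta_{ij}$. Let
$X^1,\dots,X^k$ be independent copies of $X$. Expanding the determinant as a sum
over permutations, we get
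\[
\E\det(X^1,\dots,X^k)^2
=\sum_{\sigma,\tau}\sgn(\sigma\tau)\prod_{i=1}^k\E X_{\sigma(i)}X_{\tau(i)}=k!.
\]
Hence $|\det(v_1,\dots,v_k)|\ge\sqrt{k!}\ge(k/e)^{k/2}$ for some $v_i\in A$.
Since $\E|X|^2=k$, Jensen's inequality gives
\[
e^{-k/2}\vol(A)\le\int_A e^{-|x|^2/2}\,dx\le(2\pi)^{k/2}.
\]
The two estimates prove the Lemma, because $e\sqrt{2\pi}<7$.
\end{proof}

\begin{proof}[Proof of (i)]
Let $x_1,\dots,x_d\in D$. Write $x_i=b_i-a_i$ with $a_i,b_i\in K$, and put
$a=\frac1d\sum_i a_i\in K$. By convexity, for all $t_1,\dots,t_d\in[0,1]$,
\begin{equation}\label{avg}
a+\frac1d\sum_{i=1}^d t_ix_i
=\frac1d\sum_{i=1}^d\bigl((1-t_i)a_i+t_ib_i\bigr)\in K.
\end{equation}
Take $d=m$, and let $x_1,\dots,x_m$ be the points given by the Lemma for
$D\subset F$. Then the points \eqref{avg} fill a parallelepiped in
$K\cap(F+a)$, so
\[
S\ge m^{-m}|\det(x_1,\dots,x_m)|\ge(7\sqrt m)^{-m}\vol(D).\qedhere
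\]
\end{proof}

\begin{proof}[Proof of (ii)]
Put $t=m/(n+m)$. Let $z\in tD$, say $z=t(b-a)$ with $a,b\in K$. If
$y\in(1-t)K+ta$, then both $y$ and $y+z$ belong to $K$. Thus
$\vol(K\cap(K-z))\ge(1-t)^n\vol(K)$, and by Fubini's theorem
\begin{align*}
t^m\vol(D)\cdot(1-t)^n\vol(K)&\le\int_F\vol(K\cap(K-z))\,dz\\
&=\int_K\vol(K\cap(F+y))\,dy\le S\vol(K).
\end{align*}
Now $t^{-m}\le(2n/m)^m$, $(1-t)^{-n}=(1+m/n)^n\le e^m$ and $2e<7$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{remark}
The idea of averaging segments is taken from \cite{R1}, where it is applied
after the reduction mentioned above, to segments coming from John's contact
points. What is new in (i) is that $m$ chords of $K$ itself suffice, so that
both the reduction and the volume estimate for zonotopes disappear. The Lemma is
a non-sharp form of an extremal property of the ball which goes back to Macbeath
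\cite{M}; see also \cite{Ch}. The two steps of its proof are standard: they are
the second moment of a random determinant (see \cite{FNZ}) and the easy lower
bound for the isotropic constant. The proof of (ii) is the double counting of
\cite{C,AGJ,Ro}, with one homothetic copy of $K$ in place of a concavity
argument.
\end{remark}

To prove Theorem~\ref{sharp} we count $d$-tuples of vectors instead of single
vectors, and we mix each $d$-tuple by means of \eqref{avg}.

\begin{proof}[Proof of Theorem~\ref{sharp}]
In view of (i), it is enough to show that $R(K,F)\le40\sqrt{n/m}$. Put
$d=\lceil n/m\rceil$. The Lemma, applied to the cube $[0,1]^d$, gives a
$d\times d$ matrix $H=(h_{ij})$ with entries in $[0,1]$ and
$|\det H|\ge(\sqrt d/7)^d$. Define a linear map $T:F^d\to F^d$ by
\[
T(x_1,\dots,x_d)=(z_1,\dots,z_d),\qquad
z_j=\frac1{2d}\sum_{i=1}^d h_{ij}x_i.
\]
It acts by the same $d\times d$ matrix on each of the $m$ coordinates of $F$, so
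\[
|\det T|=\bigl((2d)^{-d}|\det H|\bigr)^m\ge(14\sqrt d)^{-md}.
\]
Let $(z_1,\dots,z_d)\in T(D^d)$. By \eqref{avg}, there is a point $a\in K$ such
that $a+2z_j\in K$ for all $j$. If $y\in\frac12(K+a)$, then
$y,y+z_1,\dots,y+z_d$ all belong to $K$. Computing the volume of the compact set
\[
W=\{(y,z_1,\dots,z_d)\in K\times F^d \mid y+z_j\in K\text{ for all }j\}
\]
in both orders of integration, we obtain
\begin{equation}\label{count}
\begin{aligned}
|\det T|\vol(D)^d\cdot2^{-n}\vol(K)&\le\vol(W)\\
&=\int_K\vol(K\cap(F+y))^d\,dy\le S^d\vol(K).
\end{aligned}
\end{equation}
Since $n\le md\le2n$, it follows that
$R(K,F)\le28\sqrt d\le40\sqrt{n/m}$.
\end{proof}

\begin{remark}
The count \eqref{count} is a crude form of Roysdon's inequality \cite{Ro} for
sections of Schneider's higher-order difference body \cite{S}. The improvement
from $n/m$ to $\sqrt{n/m}$ is due to the map $T$.
\end{remark}

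The product of $\sqrt{n/m}$ and $\sqrt m$ is $\sqrt n$, so
$\psi(m,n)\le n^{1/4}$. This improves the bound $Cn^{1/3}$ of \cite{R1}.

\begin{corollary}
For every convex body $K\subset\R^n$ and every non-zero subspace $F$, we have
$R(K,F)\le40\,n^{1/4}$. \qed
\end{corollary}

\section{Lower estimate}

We prove Theorem~\ref{lower} by constructing an example with $n$ of order $m^2$
and then taking products. The splitting of $F$ into blocks also appears in
\cite{R1}.

Let $\mathcal S_k$ be the space of symmetric $k\times k$ matrices, and let
$B_2^k$ be the Euclidean unit ball of $\R^k$. Put $F_k=\R^k\times\{0\}$ and
\[
Q_k=\{(x,A)\in\R^k\times\mathcal S_k \mid \tr A\le1,\
\langle x,\theta\rangle^2\le\langle A\theta,\theta\rangle
\text{ for all }\theta\in\R^k\}.
\]
Each of these conditions defines a closed convex set. On $Q_k$ the matrix $A$ is
positive semidefinite and $|x|^2\le\tr A\le1$, so $Q_k$ is bounded. The point
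$(0,\frac1{2k}I)$ is interior. Thus $Q_k$ is a convex body of dimension
$k(k+3)/2$.

A non-empty section of $Q_k$ parallel to $F_k$ is a translate of an ellipsoid
$A^{1/2}B_2^k$ with $\tr A\le1$. The arithmetic--geometric mean inequality for
the eigenvalues of $A$ bounds its volume:
\[
\sqrt{\det A}\,\vol(B_2^k)\le k^{-k/2}\vol(B_2^k).
\]
If $|x|\le1$, then both points $(\pm x,xx^{T})$ lie in $Q_k$. Hence
$(Q_k-Q_k)\cap F_k$ contains $2B_2^k\times\{0\}$, and
\begin{equation}\label{block}
R(Q_k,F_k)\ge2\sqrt k.
\end{equation}

Now let $1\le m\le n$ be arbitrary. If $n<2m$, a cube $K$ and a coordinate
subspace $F$ give $R(K,F)=2>\psi(m,n)$. If $n\ge2m$, put
\[
k=\min\bigl(m,\lfloor n/m\rfloor-1\bigr).
\]
Since $\lfloor s\rfloor-1\ge s/3$ for $s\ge2$, we have $k\ge\psi(m,n)^2/3$.
Division with remainder gives $m=k_1+\dots+k_r$ with $k\le k_i\le2k-1$. The
dimension of $Q_{k_1}\times\dots\times Q_{k_r}$ is
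\[
N=\sum_{i=1}^r\frac{k_i(k_i+3)}2\le m(k+1)\le n.
\]
Define
\[
K=Q_{k_1}\times\dots\times Q_{k_r}\times[0,1]^{n-N},\qquad
F=F_{k_1}\times\dots\times F_{k_r}\times\{0\}.
\]
Both volumes in the definition of $R(K,F)$ are products of the corresponding
volumes for the pairs $(Q_{k_i},F_{k_i})$. By \eqref{block},
\[
R(K,F)^m=\prod_{i=1}^rR(Q_{k_i},F_{k_i})^{k_i}\ge(2\sqrt k)^m\ge\psi(m,n)^m.
\]
This proves Theorem~\ref{lower}. Taking $m=\lfloor\sqrt n\rfloor$ shows that the
exponent $1/4$ in the Corollary cannot be lowered. \qed

\end{document}
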